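\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{proposition}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A short proof of the rate of convergence]
{A short proof of the rate of convergence\\
of implicit approximations\\
for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The implicit Euler scheme for stochastic evolution equations with
strongly monotone, Lipschitz continuous operators is studied.
The error estimate of Gy\"ongy and Millet, with the maximum in time
inside the expectation, is derived by dominating the error by one
scalar submartingale. Neither It\^o's formula nor the
Burkholder--Davis--Gundy inequalities are used. One of the regularity
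assumptions of the original theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real, separable and reflexive Banach space, lying densely
and continuously in a Hilbert space $H$. Identifying $H$ with its dual
gives a normal triple $V\hookrightarrow H\hookrightarrow V^*$, whose
duality product $\langle\cdot,\cdot\rangle$ agrees on $V\times H$ with
the inner product $(\cdot,\cdot)$ of $H$. In this triple we study the
equation
\begin{equation}\label{u}
u(t)=u_0+\int_0^tA(s,u(s))\,ds
+\sum_{k=1}^{d_1}\int_0^tB_k(s,u(s))\,dW^k(s),\qquad t\in[0,T].
\end{equation}
Here $W$ is a Wiener process in $\mathbb R^{d_1}$, and $A$ and $B_k$
are random nonlinear operators from $V$ into $V^*$ and $H$,
respectively.

The solvability of \eqref{u} for monotone and coercive operators is
classical, see \cite{KR}, and the convergence of its Euler
approximations is proved in \cite{GM05}. In \cite{GM07} Gy\"ongy and
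Millet assume that the operators are strongly monotone and Lipschitz
continuous, and that $B$ and $u$ are H\"older continuous in time, in a
mean-square sense, with an exponent $\nu\in\,]0,1/2]$. Their main
result, \cite[Theorem 3.4]{GM07}, states that the implicit
approximation $u^\tau$ with step $\tau=T/m$ satisfies
\[
E\max_{i\le m}|u(i\tau)-u^\tau(i\tau)|_H^2
+E\sum_{i\le m}|u(i\tau)-u^\tau(i\tau)|_V^2\,\tau\le C\tau^{2\nu},
\]
provided also that $\sup_t|u(t)|_V$ is bounded by a square integrable
random variable. This last requirement is their condition (T3).

Their proof has two stages. The estimate is first obtained with the
maximum outside the expectation. Then the terms of the energy identity
are estimated again, now under the maximum, using the first stage,
It\^o's formula, two applications of the Davis inequality, and (T3).
A two-stage argument appears also in \cite{GM09}, where the result is
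extended to space-time schemes under regularity assumptions which
imply (T3). Kruse and Weiske \cite{KW} treat a two-step scheme without
It\^o's formula, but their maximum is outside the expectation. The
discrete stochastic Gronwall lemma of Kruse and Scheutzow \cite{KS}
reaches the maximum directly, but gives only its moments of order less
than two.

The purpose of this note is to prove the theorem in one stage, and
without (T3). We observe that the {\it square root} of the right-hand
side of the summed energy inequality is a submartingale. Doob's $L_2$
inequality therefore bounds the whole error, maximum included, by a
multiple of the mean of that right-hand side. This mean is estimated
by It\^o's isometry and Gronwall's lemma. No maximal estimate for the
martingale part of the energy is needed, and no a priori bound on
$u^\tau$ uniform in $\tau$.

The energy inequality and the splitting into stability and consistency
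are standard; for monotone stochastic equations see
\cite{GM07,GM09,AK}. Maximal inequalities related to
Proposition~\ref{major} below go back to Kotelenez \cite{Ko}, and
discrete ones for linear contractive schemes are proved by van Neerven
and Veraar \cite{NV}. The closest idea we know is that of Hausenblas
and Seidler \cite{HS}, who dilate a contraction semigroup to a unitary
group, so that no norm is lost and a martingale inequality applies.
Here the operators are nonlinear, and the lost norm is kept in a
single additional real coordinate.

Section 2 contains the assumptions and the construction of the scheme.
The error estimate is proved in Section 3. Section 4 gives an equation
which satisfies our assumptions but not (T3).

The letter $C$ stands for constants independent of $\tau$ and of the
time indices, not necessarily the same at each occurrence.

\section{Preliminaries and the approximation scheme}

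We fix $T>0$, a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},P)$ with
the usual conditions, and a $d_1$-dimensional $(\cF_t)$-Wiener process
$W$. For $b\in H^{d_1}$ and $w\in\mathbb R^{d_1}$ we write
$|b|_H^2=\sum_k|b_k|_H^2$ and $bw=\sum_kb_kw^k$. For each $v\in V$,
let $A(\cdot,v)$ and $B(\cdot,v)=(B_k(\cdot,v))_k$ be measurable
adapted processes with values in $V^*$ and $H^{d_1}$. The following
conditions are those of \cite{GM07}. In them $\lambda,L,L_1,L_2$ are
positive constants, and the inequalities hold almost surely for all
$v,w\in V$ and $t\in[0,T]$.

\medskip
{\bf (C1)} ({\it Strong monotonicity}) For $t>0$,
\[
2\langle v-w,A(t,v)-A(t,w)\rangle+|B(t,v)-B(t,w)|_H^2
+\lambda|v-w|_V^2\le L|v-w|_H^2 .
\]

{\bf (C2)} $|B(t,v)-B(t,w)|_H^2\le L_1|v-w|_V^2$.

\smallskip
{\bf (C3)} $|A(t,v)-A(t,w)|_{V^*}^2\le L_2|v-w|_V^2$.

\smallskip
{\bf (C4)} $u_0\in L_2(\Omega,\cF_0;V)$, and
$|B(t,0)|_H^2\le K_1$, $|A(t,0)|_{V^*}^2\le K_2$
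for some integrable random variables $K_1$, $K_2$.

\begin{Def}
By a solution of \eqref{u} we mean a continuous adapted process $u$ in
$H$ such that, almost surely, $u\in L_2([0,T];V)$ and \eqref{u} holds
in $V^*$ for all $t\in[0,T]$.
\end{Def}

Under (C1)--(C4) there is exactly one solution, see \cite{KR}.

\medskip\noindent
{\bf Approximation scheme.}
Given an integer $m\ge1$, put $\tau=T/m$, $t_i=i\tau$ and
$\Delta_iW=W(t_i)-W(t_{i-1})$. Set $B^\tau_0=0$ and, for
$1\le i\le m$,
\begin{equation}\label{av}
A^\tau_i(v)=\frac1\tau\int_{t_{i-1}}^{t_i}A(s,v)\,ds,\qquad
B^\tau_i(v)=\frac1\tau\int_{t_{i-1}}^{t_i}B(s,v)\,ds .
\end{equation}
By Jensen's inequality each pair $(A^\tau_i,B^\tau_i)$, $i\geq1$,
satisfies the inequalities in (C1)--(C4) with the same constants. The
scheme of \cite{GM07} starts from $u^\tau(t_0)=u_0$ and asks for
$u^\tau(t_i)\in L_2(\Omega,\cF_{t_i};V)$, $1\le i\le m$, such that
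\begin{equation}\label{scheme}
u^\tau(t_i)=u^\tau(t_{i-1})+\tau A^\tau_i(u^\tau(t_i))
+B^\tau_{i-1}(u^\tau(t_{i-1}))\Delta_iW .
\end{equation}
Its solvability is known (see \cite{GM05,GM07}); we include the
argument for completeness.

\begin{proposition}\label{exist}
If (C1)--(C4) hold and $L\tau\le2$, then \eqref{scheme} has a unique
solution.
\end{proposition}

\begin{proof}
By the Minty--Browder theorem \cite[Theorem 5.16]{Br}, a continuous
map $D$ from a reflexive Banach space $X$ to $X^*$ is bijective if
$\langle x-y,Dx-Dy\rangle\ge c|x-y|_X^2$ for some $c>0$ and all
$x,y\in X$. Take $X=L_2(\Omega,\cF_{t_i};V)$, so that
$X^*=L_2(\Omega,\cF_{t_i};V^*)$, and $Dx=x-\tau A_i^\tau(x)$. By (C3)
and (C4), $D:X\to X^*$ is continuous, and (C1) gives the required
inequality with $c=\lambda\tau/2$. Once $u^\tau(t_{i-1})$ is
constructed, \eqref{scheme} reads $Du^\tau(t_i)=g$, where $g\in X^*$
by (C2) and (C4). Induction on $i$ finishes the proof.
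\end{proof}

\section{Convergence results}

Two conditions on regularity in time are needed, with constants
$\nu\in\,]0,1/2]$ and $K\geq0$.

\medskip
{\bf (T1)} For some integrable random variable $\eta\ge0$, almost
surely
\[
|B(t,v)-B(s,v)|_H^2\le|t-s|^{2\nu}(\eta+K|v|_V^2)
\quad\text{for all $s,t\in[0,T]$, $v\in V$.}
\]

{\bf (T2)} Almost surely $u$ takes all its values in $V$, and
\[
E|u(t)-u(s)|_V^2\le K|t-s|^{2\nu}\quad\text{for all $s,t\in[0,T]$.}
\]
Together with (C4), this gives $\sup_{t\le T}E|u(t)|_V^2<\infty$.

\begin{Th}\label{main}
Under (C1)--(C4), (T1) and (T2) there are constants $m_0$ and $C$ such
that for every $m\ge m_0$
\begin{equation}\label{rate}
E\max_{0\le i\le m}|u(t_i)-u^\tau(t_i)|_H^2
+E\sum_{i=0}^m|u(t_i)-u^\tau(t_i)|_V^2\,\tau\le C\tau^{2\nu}.
\end{equation}
\end{Th}

The submartingale is constructed in the next proposition. We use
Doob's inequality \cite[Chapter VII]{Do}: if $(S_n)_{n\le m}$ is a
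non-negative submartingale, then $E\max_nS_n^2\le4ES_m^2$.

\begin{proposition}\label{major}
Let $e_0=0$. For $1\le i\le m$ let
$e_i,\xi_i\in L_2(\Omega,\cF_{t_i};H)$ and non-negative
$d_i,f_i\in L_1(\Omega,\cF_{t_i})$ satisfy
$E(\xi_i\,|\,\cF_{t_{i-1}})=0$ and
\begin{equation}\label{energy}
|e_i|_H^2+d_i\le|e_{i-1}+\xi_i|_H^2+f_i .
\end{equation}
Put $Y_n=|e_n|_H^2+\sum_{i=1}^nd_i$ and
$q_n=\sum_{i=1}^nE(|\xi_i|_H^2+f_i)$. Then
\[
EY_n\le q_n\quad(0\le n\le m),\qquad E\max_{n\le m}Y_n\le4q_m .
\]
\end{proposition}

\begin{proof}
Summing \eqref{energy} gives
\[
Y_n\le Q_n:=\sum_{i=1}^n
\big(|e_{i-1}+\xi_i|_H^2-|e_{i-1}|_H^2+f_i\big),
\]
and $EQ_n=q_n$ because $E(e_{i-1},\xi_i)=0$. By Doob's inequality it
remains to show that $\sqrt{Q_n}$ is a submartingale. Since
$Q_n\ge|e_n|_H^2$, we can set $z_n=(Q_n-|e_n|_H^2)^{1/2}$. Then
\[
Q_n=|e_{n-1}+\xi_n|_H^2+z_{n-1}^2+f_n .
\]
Dropping $f_n$ and applying the conditional Jensen inequality to the
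Hilbert norm of $H\times\mathbb R$, we get
\[
E\big(\sqrt{Q_n}\,\big|\,\cF_{t_{n-1}}\big)
\ge\big(|e_{n-1}|_H^2+z_{n-1}^2\big)^{1/2}=\sqrt{Q_{n-1}}\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L\tau\le2$, and set $e_i=u(t_i)-u^\tau(t_i)$,
\[
a_i=A^\tau_i(u(t_i))-A^\tau_i(u^\tau(t_i)),\qquad
b_i=B^\tau_i(u(t_i))-B^\tau_i(u^\tau(t_i)).
\]
In particular $e_0=0$ and $b_0=0$. Subtracting \eqref{scheme} from the
increment of \eqref{u} over $[t_{i-1},t_i]$, we find
\begin{equation}\label{err}
e_i=e_{i-1}+\xi_i+\tau(a_i+r_i),\qquad
\xi_i:=b_{i-1}\Delta_iW+\rho_i,
\end{equation}
with the remainders
\begin{align*}
r_i&=\frac1\tau\int_{t_{i-1}}^{t_i}
\big[A(s,u(s))-A(s,u(t_i))\big]\,ds,\\
\rho_i&=\int_{t_{i-1}}^{t_i}
\big[B(s,u(s))-B^\tau_{i-1}(u(t_{i-1}))\big]\,dW(s).
\end{align*}
All variables with index $i$ are $\cF_{t_i}$-measurable and square
integrable, and $E(\xi_i\,|\,\cF_{t_{i-1}})=0$.

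\smallskip
{\it The remainders.} By (C3) and (T2),
$E|r_i|_{V^*}^2\le C\tau^{2\nu}$. For $i\ge2$ the integrand of
$\rho_i$ is the average over $t\in[t_{i-2},t_{i-1}]$ of
$B(s,u(s))-B(t,u(t_{i-1}))$. By (C2) and (T1) the squared norm of this
difference is at most
\begin{equation}\label{split}
2L_1|u(s)-u(t_{i-1})|_V^2
+2(2\tau)^{2\nu}\big(\eta+K|u(t_{i-1})|_V^2\big).
\end{equation}
Thus $E|\rho_i|_H^2\le C\tau^{1+2\nu}$ by It\^o's isometry and (T2).
For $i=1$ we use $|B(s,u(s))|_H^2\le2L_1|u(s)|_V^2+2K_1$ to get
$E|\rho_1|_H^2\le C\tau$. As $2\nu\le1$, it follows that
\begin{equation}\label{cons}
\sum_{i=1}^mE\big(\tau|r_i|_{V^*}^2+|\rho_i|_H^2\big)\le C\tau^{2\nu}.
\end{equation}

\smallskip
{\it The energy inequality.} From $|x|_H^2-|y|_H^2\le2(x,x-y)$,
\eqref{err}, (C1) and Young's inequality,
\begin{align*}
|e_i|_H^2-|e_{i-1}+\xi_i|_H^2
&\le2\tau\langle e_i,a_i+r_i\rangle\\
&\le\tau\big(L|e_i|_H^2-|b_i|_H^2-\tfrac\lambda2|e_i|_V^2
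+\tfrac2\lambda|r_i|_{V^*}^2\big).
\end{align*}
This is \eqref{energy} with
\[
d_i=\tau\big(|b_i|_H^2+\tfrac\lambda2|e_i|_V^2\big),\qquad
f_i=\tau\big(L|e_i|_H^2+\tfrac2\lambda|r_i|_{V^*}^2\big).
\]
By Proposition \ref{major} the left-hand side of \eqref{rate} is at
most $4(1+2/\lambda)q_m$.

\smallskip
{\it The bound on $q_m$.} Put $\varepsilon=\lambda/(4L_1)$,
$\theta=(1+\varepsilon)/(1+2\varepsilon)<1$ and $d_0=0$. By (C2),
$d_i\ge(1+2\varepsilon)\tau|b_i|_H^2$. Hence
\[
E|\xi_i|_H^2
\le(1+\varepsilon)\tau E|b_{i-1}|_H^2
+(1+\varepsilon^{-1})E|\rho_i|_H^2
\le\theta Ed_{i-1}+CE|\rho_i|_H^2 .
\]
Add $Ef_i$ and sum over $i\le n$. Using \eqref{cons} and $EY_i\le q_i$
we obtain
\[
q_n\le\theta q_n+L\tau\sum_{i=1}^nq_i+C\tau^{2\nu},
\qquad 1\le n\le m .
\]
Let $N=2L/(1-\theta)$, and take $m\ge NT$, which also ensures
$L\tau\le2$. As $q_n$ is finite and $L\tau\le(1-\theta)/2$, we get
$q_n\le N\tau\sum_{i<n}q_i+C\tau^{2\nu}$. By induction,
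$q_n\le C\tau^{2\nu}(1+N\tau)^{n-1}$. Therefore
$q_m\le C\exp(NT)\,\tau^{2\nu}$, and \eqref{rate} follows.
\end{proof}

\begin{rk}
The martingale $\sum_{i\le n}(e_{i-1},\xi_i)$ contained in $Q_n$ is in
general only integrable, so Doob's $L_2$ inequality does not apply to
it. This is why it is usually handled by the Davis inequality, which
returns $\max_i|e_i|_H$ to the right-hand side and calls for an
absorption argument. Passing to $\sqrt{Q_n}$ avoids both steps.
\end{rk}

\begin{rk}
The proof also covers the second scheme of \cite{GM07}, in which
\eqref{av} and $B^\tau_0=0$ are replaced by $A_i^\tau=A(t_i,\cdot)$
and $B_i^\tau=B(t_i,\cdot)$, and $A$ is assumed to satisfy (T1) in the
norm of $V^*$. We still have $b_0=0$, since $e_0=0$. In $r_i$ the term
$A(s,u(t_i))$ becomes $A(t_i,u(t_i))$. The integrands of both
remainders are then bounded as in \eqref{split}, so \eqref{cons}
holds, and the rest is unchanged.
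\end{rk}

\section{Examples}

The quasilinear and linear parabolic equations for which rates are
obtained in \cite[Section 4]{GM07} satisfy the assumptions of
Theorem \ref{main}. The following example, which plays no part in the
proof, shows that omitting (T3) enlarges the class of equations
covered.

Let $T=2$, $H=\ell_2$, and let $V$ be given by the norm
$|v|_V^2=\sum_{k\ge1}2^kv_k^2$. Take $\cF_0$-measurable random
variables $\sigma$ and $J$, where $\sigma$ is uniformly distributed on
$[1,2]$ and $J$ is a positive integer with $EJ=\infty$. Let $\chi$ be
the indicator function of $[-2,-1[$, and set $u_0=0$, $B=0$,
\[
A(t,v)_k=-2^kv_k+2^{k/2}\,\mathbf 1_{\{k\le J\}}\,
\chi\big(2^k(t-\sigma)\big).
\]
For each $t$ at most one coordinate of $A(t,0)$ is non-zero, so
$|A(t,0)|_{V^*}\le1$. Thus (C1)--(C4) hold with $\lambda=2$ and
$L_2=1$, and (T1) is trivial. The solution is
\[
u(t)_k=2^{-k/2}\,\mathbf 1_{\{k\le J\}}\,
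\varphi\big(2^k(t-\sigma)\big),\qquad
\varphi(x)=\int_{-\infty}^x\exp(y-x)\chi(y)\,dy .
\]
It has finitely many non-zero coordinates, and so stays in $V$. Since
$\varphi$ and $\varphi'$ belong to $L_2(\mathbb R)$, integration with
respect to the law of $\sigma$ gives
\begin{align*}
E|u(t)-u(s)|_V^2
&\le\sum_{k\ge1}2^{-k}\int_{\mathbb R}
\big|\varphi\big(x+2^k(t-s)\big)-\varphi(x)\big|^2\,dx\\
&\le C\sum_{k\ge1}\min\big(2^{-k},2^k|t-s|^2\big)\le C|t-s| .
\end{align*}
Hence (T2) holds with $\nu=1/2$, and Theorem \ref{main} applies. On
the other hand $|u(\sigma)|_V^2=J\varphi(0)^2$ with $\varphi(0)>0$.
Therefore $E\sup_t|u(t)|_V^2=\infty$, and (T3) fails.

\end{document}
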